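\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,breaklinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\mi}{\mathrm{mi}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[An explicit minimal PI cascade with $2^{\cc}$ minimal ideals]
{An explicit minimal PI cascade with $2^{\cc}$ minimal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and elementary proof of a theorem of E.~Glasner and Y.~Glasner: there is a metric minimal PI cascade (of order $3$) whose enveloping semigroup has $2^{\cc}$ minimal left ideals, where $\cc=2^{\aleph_0}$. The cascade is defined by a recursion on words in two letters, and the ideals are counted with ultrafilters. The proof needs no category argument, no auxiliary acting group and no idempotents. We then use the same count to shorten the proof of the companion theorem, that every metric minimal flow which is not PI has $2^{\cc}$ minimal left ideals.
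\end{abstract}

\maketitle

\section*{Introduction}

By a \emph{flow} $(X,G)$ we mean an action of a group $G$ by homeomorphisms of a compact Hausdorff space $X$. When $G=\Z$ we speak of a \emph{cascade} and write $(X,T)$, with $T$ the generator. The \emph{enveloping semigroup} $E(X,G)$ is the pointwise closure in $X^X$ of the maps $x\mapsto gx$, $g\in G$, and $\mi(X,G)$ is the number of its minimal left ideals.

Two points are \emph{proximal} if the orbit closure of the pair meets the diagonal, and an extension is proximal if any two points in one fiber are. A minimal flow is \emph{strictly PI} if it is reached from the one point flow by a (possibly transfinite) tower of proximal and equicontinuous extensions, with inverse limits at limit stages. It is \emph{of order $3$} if three extensions suffice. A minimal flow is \emph{PI} if it has a strictly PI proximal extension. General references are \cite{Au} and \cite{V}.

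It was shown in \cite{Gl-75} that a metric minimal flow with $\mi(X,G)$ finite is PI, and McMahon \cite{M} weakened the hypothesis to $\mi(X,G)<2^{\aleph_1}$. E.~Glasner and Y.~Glasner \cite{GG} weakened it further to $\mi(X,G)<2^{\cc}$. The main theorem of their paper is that the converse is false, already for cascades: there is a metric minimal PI cascade of order $3$ with $2^{\cc}$ minimal left ideals. To prove it they first construct $2^{\cc}$ equivalent minimal idempotents for a large group of homeomorphisms of $S^2\times S^1$. They then pass to a generic skew product, using an adaptation of the category theorems of Glasner and Weiss \cite{GW} together with a theorem of Dirb\'ak \cite{D}, and lift the idempotents to it. We are not aware of another proof in the literature.

In this note we obtain their theorem directly. In Section~\ref{count} we observe that a sequence of times, at which pairs of points can be steered at will towards either of two disjoint invariant sets, yields one minimal left ideal for each nonprincipal ultrafilter. In Section~\ref{cascade} we write down a cascade with such a sequence of times and check that it is minimal and PI. These two sections are the whole proof (Theorem~\ref{main}), and they use only textbook facts. The example is zero-dimensional, whereas that of \cite{GG} lives on a manifold, and it can be taken to be a subshift on two symbols. Finally, in Section~\ref{nonPI}, which is independent of Section~\ref{cascade}, we recover the implication ``$\mi(X,G)<2^{\cc}\Rightarrow$ PI''. As in \cite{GG} we start from the classical structure theorem, but we work in $X\times X$ only. Weak mixing of higher orders and the space of maps from the Cantor set into $X$, which are used in \cite{GG}, are not needed.

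Several of the ideas are borrowed. Telling ideals apart by the way they split a large set of points into two classes goes back to \cite{M} and is used throughout \cite{GG}. The shape of our tower, a group extension of a proximal extension of a rotation, is that of the example in \cite{GG} and of the generalized Morse systems \cite{K}, and the recursion is of the familiar Morse--Toeplitz type \cite{K,JK}. The hypothesis of Lemma~\ref{ultra} is a form of combinatorial independence (see \cite{KL}), and its proof is modeled on the usual way of finding $2^{\cc}$ disjoint left ideals in $\beta\N$ (see \cite[Chapter 6]{HS}).

\section{Ultrafilters give disjoint left ideals}\label{count}

Let $(X,G)$ be a metric flow and $E=E(X,G)$. The semigroup $E$ acts coordinatewise on $X\times X$ and maps every closed invariant subset into itself. For $p\in E$ the set $Ep$ is a closed left ideal, and so it contains a minimal left ideal. Distinct minimal left ideals are disjoint.

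We put $\N=\{0,1,2,\dots\}$ and recall Posp\'\i\v{s}il's theorem \cite{P}: there are $2^{\cc}$ nonprincipal ultrafilters on $\N$.\footnote{Here is the standard argument. Replace $\N$ by the countable set of polynomials $P$ with rational coefficients. For any $f:\R\to\{\pm1\}$ the sets $\{P: f(r)P(r)>0\}$, $r\in\R$, have the finite intersection property, so they lie in some ultrafilter. Different functions $f$ give different ultrafilters, and only countably many ultrafilters are principal.}

\begin{lem}\label{ultra}
Let $(X,G)$ be a metric flow and let $D_1,D_{-1}$ be disjoint nonempty closed invariant subsets of $X\times X$. Suppose that there is a sequence $(g_k)_{k\in\N}$ in $G$ and, for each $t\in\{\pm1\}^{\N}$, a point $\om_t\in X\times X$ with
$$
\lim_{k\to\infty} d(g_k\om_t,D_{t_k})=0 .
$$
Then $\mi(X,G)=2^{\cc}$.
\end{lem}

\begin{proof}
For a nonprincipal ultrafilter $\U$ on $\N$ let $p_\U\in E$ be the limit of $(g_k)$ along $\U$. If $\{k:t_k=\ep\}\in\U$ then $p_\U\om_t\in D_\ep$, and therefore $Ep_\U\om_t\subset D_\ep$.

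Given two such ultrafilters $\U\ne\U'$, choose $A\in\U\setminus\U'$ and let $t$ be $1$ on $A$ and $-1$ off $A$. Every element of $Ep_\U$ sends $\om_t$ into $D_1$, and every element of $Ep_{\U'}$ sends it into $D_{-1}$. Thus the $2^{\cc}$ left ideals $Ep_\U$ are pairwise disjoint, and $\mi(X,G)\ge2^{\cc}$. In the other direction, $\mi(X,G)\le|X^X|\le\cc^{\cc}=2^{\cc}$.
\end{proof}

\section{An explicit cascade with $2^{\cc}$ minimal left ideals}\label{cascade}

We consider words in the letters $\pm1$, and write $-w$ for the word $w$ with all its signs changed. We define by induction a set $\W_k=-\W_k$ of words of a common odd length $\ell_k$, and a word $u_k\in\W_k$. Start with $\W_0=\{+1,-1\}$ and $u_0=+1$. Given $\W_k$ and $u_k$, let $M_k$ be a concatenation of all the words of $\W_k$, each taken once, with $u_k$ first. Put
$$
\W_{k+1}=\{(\ep M_k)\,w\,(\ep M_k): w\in\W_k,\ \ep=\pm1\},
\qquad u_{k+1}=M_k\,u_k\,M_k .
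$$
Then $\ell_{k+1}=(2|\W_k|+1)\ell_k$.

For $x\in\{\pm1\}^{\Z}$ let $B_k(x,n)$ be the subword of $x$ of length $\ell_k$ centered at $n$. The following is read off from the definition.
\begin{quote}
$(*)$ If $B_{k+1}(x,n)\in\W_{k+1}$, then the words $B_k(x,n+j\ell_k)$, $|j|\le|\W_k|$, belong to $\W_k$, every word of $\W_k$ is among them, and $B_k(x,n+\ell_k)=\pm u_k$.
\end{quote}
For $t\in\{\pm1\}^{\N}$ define the two-sided sequence
$$
x_t=\cdots(t_2M_2)(t_1M_1)(t_0M_0)\,u_0\,(t_0M_0)(t_1M_1)(t_2M_2)\cdots,
$$
with $u_0$ in position $0$, and write $x_+$ for $x_t$ when $t\equiv1$. For every $k$,
\begin{equation}\label{xt}
B_k(x_t,0)\in\W_k,\qquad B_k(x_t,\ell_k)=t_ku_k .
\end{equation}

Let $Z=\varprojlim\Z/\ell_k\Z$ be the odometer group, with a translation invariant metric $d_Z$. On $Z\times\{\pm1\}^{\Z}$ define the commuting homeomorphisms
$$
T(z,x)=(z+1,Sx),\qquad \rho(z,x)=(z,-x),
$$
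where $(Sx)(n)=x(n+1)$. We use the metric $d_Z(z,z')+2^{-m}$, where $m=\inf\{|n|:x(n)\ne x'(n)\}$. Our cascade is $(X,T)$, where
$$
X=\overline{\{T^n(0,x_+):n\in\Z\}} .
$$
Every $(z,x)\in X$ satisfies
\begin{equation}\label{parse}
z+n\equiv0\pmod{\ell_k}\quad\Longrightarrow\quad B_k(x,n)\in\W_k .
\end{equation}
Indeed, the points which satisfy \eqref{parse} for all $k$ and $n$ form a closed invariant set. This set contains $(0,x_+)$, as we see by applying $(*)$ repeatedly to $B_m(x_+,0)\in\W_m$ with $m$ large.

\begin{thm}\label{main}
The metric cascade $(X,T)$ is minimal and PI (of order $3$), and its enveloping semigroup has $2^{\cc}$ minimal left ideals.
\end{thm}

\begin{proof}
\emph{Minimality.} Let $x$ be one of the sequences $\pm x_t$, so that $B_k(x,0)\in\W_k$ for all $k$. The sets
$$
N_k=\{(z,x'): z\equiv0\ (\mathrm{mod}\ \ell_k),\ B_k(x',0)=B_k(x,0)\}
$$
form a neighborhood base at $(0,x)$. By \eqref{parse} and $(*)$, within distance $\ell_{k+1}$ of every multiple of $\ell_{k+1}$ there is a multiple $n$ of $\ell_k$ with $B_k(x_+,n)=B_k(x,0)$, that is, with $T^n(0,x_+)\in N_k$. So the orbit of $(0,x_+)$ visits every neighborhood of $(0,x)$ with bounded gaps. Taking $x=x_+$ we see that $(0,x_+)$ is uniformly recurrent, whence $X$ is minimal. We also see that all the points $(0,\pm x_t)$ lie in $X$. In particular $\rho(0,x_+)\in X$, and so $\rho X=X$.

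\emph{The tower.} Let $Y=X/\{\mathrm{id},\rho\}$ and consider the homomorphisms
$$
X\longrightarrow Y\longrightarrow Z\longrightarrow\{\mathrm{pt}\},
$$
the middle one being induced by $(z,x)\mapsto z$. The first is a $\Z_2$-extension, and is isometric because $d(\xi,\rho\xi)=1$ for all $\xi\in X$. The last is isometric because $Z$ is a rotation. To see that the middle one is proximal, let $(z,x),(z,x')\in X$ and $k\in\N$. Choose $n$ with $z+n\equiv0\pmod{\ell_{k+1}}$. By \eqref{parse} and $(*)$, each of the words $B_k(x,n+\ell_k)$ and $B_k(x',n+\ell_k)$ is $\pm u_k$. Hence $T^{n+\ell_k}(z,x)$ is within $2^{-\ell_k/2}$ of either $T^{n+\ell_k}(z,x')$ or $\rho T^{n+\ell_k}(z,x')$. As $k$ is arbitrary, the images of our two points in $Y$ are proximal. Thus $(X,T)$ is strictly PI of order $3$.

\emph{The ideals.} The sets
$$
D_1=\{(\xi,\xi):\xi\in X\},\qquad D_{-1}=\{(\xi,\rho\xi):\xi\in X\}
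$$
are closed, invariant and disjoint. Let $\om_t=((0,x_+),(0,x_t))\in X\times X$. By \eqref{xt} we have $B_k(x_t,\ell_k)=t_kB_k(x_+,\ell_k)$. So $T^{\ell_k}(0,x_t)$ is within $2^{-\ell_k/2}$ of $T^{\ell_k}(0,x_+)$ when $t_k=1$, and of $\rho T^{\ell_k}(0,x_+)$ when $t_k=-1$. Lemma~\ref{ultra}, with $g_k=T^{\ell_k}$, now gives $\mi(X,T)=2^{\cc}$.
\end{proof}

\begin{rmk}
The tower cannot be shortened. A minimal proximal cascade is trivial, so a minimal cascade built in two steps is either distal or a proximal extension of an equicontinuous one. In both cases proximality is a transitive relation. But if $t$ takes both values infinitely often, then $(0,x_t)$ is proximal to both $(0,x_+)$ and $(0,-x_+)$, which are not proximal to each other.
\end{rmk}

\begin{rmk}
The theorem also holds for the minimal subshift $X'\subset\{\pm1\}^{\Z}$ onto which $X$ projects. For $h\in Z$ the translate of $X$ by $(z,x)\mapsto(z+h,x)$ is minimal, so it equals $X$ or misses it. Let $H$ be the closed subgroup of those $h$ for which it equals $X$. If $(z,x),(z',x)\in X$ then $z'-z\in H$, so $x\mapsto z+H$ is a well defined homomorphism $X'\to Z/H$, and it takes the same value at $x$ and $-x$. Two points $x,x'$ in one of its fibers lift to points $(z,x),(z,x')\in X$ with a common $z$. The proof above therefore shows that $X'/\{\pm1\}\to Z/H$ is proximal. The count of the ideals is unchanged.
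\end{rmk}

\section{Flows which are not PI have $2^{\cc}$ minimal left ideals}\label{nonPI}

A point is \emph{minimal} if its orbit closure is a minimal set. We will use the classical structure theorem (\cite{EGS}, \cite{McM}, \cite{V}; see also \cite[Chapter 14]{Au}), in the following form.

\begin{thm}[Structure theorem]\label{structure}
For every minimal flow $(X,G)$ there are a minimal flow $\tilde X$, a proximal homomorphism $\theta:\tilde X\to X$ and a homomorphism $\pi$ of $\tilde X$ onto a strictly PI flow, such that the flow
$$
R_\pi=\{(a,b)\in\tilde X\times\tilde X:\pi(a)=\pi(b)\}
$$
is topologically transitive and has a dense set of minimal points.
\end{thm}

Subflows of the kind considered in the next proposition are those which appear in Bronstein's characterization of PI flows (see \cite{W}). The claim in its proof is a version of the argument by which transitive non-minimal systems with dense minimal points are shown to be thickly syndetically sensitive (see \cite{LLW}).

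\begin{prop}\label{Msystem}
Let $(X,G)$ be a metric flow. Suppose that $X\times X$ contains a nonempty subflow $R$ which is topologically transitive, has a dense set of minimal points, and is not minimal. Then $\mi(X,G)=2^{\cc}$.
\end{prop}

\begin{proof}
We first claim the following. If $O_1,\dots,O_n$ are nonempty open subsets of $R$, and $V_1,\dots,V_n$ are open subsets of $R$ each containing a nonempty invariant set, then there is a $g\in G$ with $O_i\cap g^{-1}V_i\ne\emptyset$ for all $i$.

We use induction on $n$, the case $n=0$ being vacuous. By the assumptions on $R$ there is a minimal point $\om\in O_n$ whose orbit meets $V_n$. Its orbit closure, being minimal and compact, is covered by the sets $f^{-1}V_n$ with $f$ in some finite set $F\subset G$. For $i<n$ the open set $V_i'=\bigcap_{f\in F}f^{-1}V_i$ still contains a nonempty invariant set, so there is an $h\in G$ with $O_i\cap h^{-1}V_i'\ne\emptyset$ for all $i<n$. Choose $f\in F$ with $fh\om\in V_n$. Then $g=fh$ proves the claim.

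Since $R$ is not minimal and its minimal points are dense, it contains two distinct, hence disjoint, minimal sets $D_1$ and $D_{-1}$. Put $V_k^\ep=\{\om\in R:d(\om,D_\ep)<2^{-k}\}$ and $O_\emptyset=R$. Suppose that nonempty open sets $O_s$ have been defined for $s\in\{\pm1\}^k$. The claim, applied to the $2^{k+1}$ pairs $(O_s,V_k^\ep)$, gives a $g_k\in G$ for which all the sets
$$
O_{s\ep}=O_s\cap g_k^{-1}V_k^\ep
$$
are nonempty. For $t\in\{\pm1\}^{\N}$ choose $\om_t\in\bigcap_k\overline{O_{t_0\dots t_k}}$. Then $d(g_k\om_t,D_{t_k})\le2^{-k}$, and Lemma~\ref{ultra} applies.
\end{proof}

\begin{thm}\label{companion}
If a metric minimal flow $(X,G)$ is not PI, then $\mi(X,G)=2^{\cc}$.
\end{thm}

\begin{proof}
Take $\theta$ and $\pi$ as in Theorem~\ref{structure} and let $R=(\theta\times\theta)(R_\pi)$. As a factor of $R_\pi$, this subflow of $X\times X$ is topologically transitive and has a dense set of minimal points. Since $X$ is not PI, $\pi$ is not injective, and so $R_\pi$ contains a minimal point $(a,b)$ with $a\ne b$. Such a pair is not proximal, whence $\theta(a)\ne\theta(b)$. Thus $R$ properly contains the diagonal of $X$ and is not minimal. Now apply Proposition~\ref{Msystem}.
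\end{proof}

\begin{thebibliography}{99}

\bibitem{Au}
Joseph Auslander,
\emph{Minimal flows and their extensions},
North-Holland Mathematics Studies \textbf{153}, North-Holland, Amsterdam, 1988.

\bibitem{D}
Mat\'u\v{s} Dirb\'ak,
\emph{Minimal extensions of flows with amenable acting groups},
Israel J. Math. \textbf{207} (2015), 581--615.

\bibitem{EGS}
Robert Ellis, Shmuel Glasner and Leonard Shapiro,
\emph{Proximal-isometric flows},
Advances in Math. \textbf{17} (1975), 213--260.

\bibitem{Gl-75}
Shmuel Glasner,
\emph{A metric minimal flow whose enveloping semigroup contains finitely many minimal ideals is PI},
Israel J. Math. \textbf{22} (1975), 87--92.

\bibitem{GG}
Eli Glasner and Yair Glasner,
\emph{A metric minimal PI cascade with $2^{\cc}$ minimal ideals},
Ergodic Theory Dynam. Systems \textbf{40} (2020); arXiv:1801.03377.

\bibitem{GW}
Eli Glasner and Benjamin Weiss,
\emph{On the construction of minimal skew products},
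Israel J. Math. \textbf{34} (1979), 321--336.

\bibitem{HS}
Neil Hindman and Dona Strauss,
\emph{Algebra in the Stone--\v{C}ech compactification},
de Gruyter, Berlin, 1998.

\bibitem{JK}
Konrad Jacobs and Michael Keane,
\emph{$0$-$1$-sequences of Toeplitz type},
Z. Wahrsch. Verw. Gebiete \textbf{13} (1969), 123--131.

\bibitem{K}
Michael Keane,
\emph{Generalized Morse sequences},
Z. Wahrsch. Verw. Gebiete \textbf{10} (1968), 335--353.

\bibitem{KL}
David Kerr and Hanfeng Li,
\emph{Independence in topological and $C^*$-dynamics},
Math. Ann. \textbf{338} (2007), 869--926.

\bibitem{LLW}
Heng Liu, Li Liao and Lidong Wang,
\emph{Thickly syndetical sensitivity of topological dynamical system},
Discrete Dyn. Nat. Soc. (2014), Art. ID 583431.

\bibitem{McM}
Douglas McMahon,
\emph{Weak mixing and a note on the structure theorem for minimal transformation groups},
Illinois J. Math. \textbf{20} (1976), 186--197.

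\bibitem{M}
Douglas McMahon,
\emph{Relativized weak mixing of uncountable order},
Canad. J. Math. \textbf{32} (1980), 559--566.

\bibitem{P}
Bed\v{r}ich Posp\'\i\v{s}il,
\emph{Remark on bicompact spaces},
Ann. of Math. \textbf{38} (1937), 845--846.

\bibitem{V}
William A. Veech,
\emph{Topological dynamics},
Bull. Amer. Math. Soc. \textbf{83} (1977), 775--830.

\bibitem{W}
Jaap van der Woude,
\emph{Characterizations of (H)PI extensions},
Pacific J. Math. \textbf{120} (1985), 453--467.

\end{thebibliography}

\end{document}
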